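\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Be}{\mathrm{B}}
\newcommand{\uk}{\underline{k}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title[Singular minimizers]{Singular Minimizers and the Critical Dimension in the Fractional Unstable Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider energy minimizing solutions of
\[
 (-\Delta)^s u=\chi_{\{u>0\}}
\]
in dimension $N$, for $1/2\le s<1$. Allen and Smit Vega Garcia asked whether their free boundaries can have singular points. We show that they can, for every such $s$, and that the first dimension $N^*(s)$ in which this happens depends on $s$. We prove that $3\le N^*(s)\le 6$, that $N^*(s)=3$ for $s\ge 0.99$, that $N^*(s)=4$ for $5/6\le s\le 9/10$, and that $N^*(1/2)$ is $5$ or $6$. The singular set has Hausdorff dimension at most $N-N^*(s)$, and this bound is attained.
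\end{abstract}

\maketitle

\section{Introduction}

The equation $-\Delta u=\chi_{\{u>0\}}$ arises in solid combustion and is known as the unstable obstacle problem \cite{MW}. When the reaction takes place on the boundary of the body, one is led instead to
\begin{equation}\label{e:frac}
 (-\Delta)^s u=\chi_{\{u>0\}}
\end{equation}
with $s=1/2$. Allen and Smit Vega Garcia \cite{ASV} introduced \eqref{e:frac} for all $0<s<1$ and localized it by the extension of \cite{CS}. With $n=N+1$ and $a=1-2s$, the corresponding energy is
\begin{equation}\label{e:J}
 J(v)=\int_{\Omega^+}x_n^a|\nabla v|^2-2\int_{\Omega'}|v|\,d\H^N,
\end{equation}
where $\Omega\subset\R^n$, $\Omega^+=\Omega\cap\{x_n>0\}$ and $\Omega'=\Omega\cap\{x_n=0\}$. One may replace $|v|$ by $v^+$, as \eqref{e:frac} requires, or by $\lambda_+v^++\lambda_-v^-$ with $\lambda_\pm\ge0$ not both zero. The minimizers then change by a positive factor and a multiple of $x_n^{2s}$ \cite[Proposition 1.1]{ASV}, so their free boundaries do not change.

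Throughout, $N\ge2$ and $1/2\le s<1$. The free boundary of a minimizer $u$ is $\Gamma_u=\{x\in\Omega' : u(x)=0\}$. We call $x_0\in\Gamma_u$ \emph{singular}, and write $x_0\in S_u$, if
\[
 \sup_{B_r^+(x_0)}|u|=O(r^{2s})\qquad\text{as }r\to0 .
\]
For $s>1/2$ this means that the tangential gradient vanishes at $x_0$, which is the definition in \cite{ASV}. Away from $S_u$ the free boundary is a $C^1$ hypersurface (Lemma \ref{l:regular}). A \emph{minimizing cone} is a function that is homogeneous of degree $2s$ and minimizes $J$ in every half ball. The origin is always a singular point of a minimizing cone. We let $N^*(s)$ be the least $N\geq2$ for which a minimizing cone exists.

For $s>1/2$ it is shown in \cite{ASV} that $\dim S_u\le N-2$ and that a family of symmetric planar solutions is unstable. That paper ends by asking whether minimizers have any singular points in this range. Tortone \cite{To} later studied nodal sets of general solutions of a class of equations containing \eqref{e:frac}. In the local case $s=1$, Monneau and Weiss \cite{MW} proved that the planar cross is unstable, while Andersson, Shahgholian and Weiss \cite{ASW} found stable singularities in $\R^3$. To our knowledge, no singular minimizer of \eqref{e:J} has appeared in the literature, and no bound better than $N-2$.

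Our first theorem answers the question of \cite{ASV}.

\begin{theorem}\label{t:exist}
There is a minimizing cone whose free boundary is
\begin{itemize}
\item[(i)] the Simons cone $\{|x'|=|x''|\}\subset\R^3\times\R^3$, if $1/2\le s<1$;
\item[(ii)] the Simons cone $\{|x'|=|x''|\}\subset\R^2\times\R^2$, if $5/6\le s<1$;
\item[(iii)] a double circular cone $\{|x_1|=z_0|x|\}\subset\R^3$, if $0.99\le s<1$.
\end{itemize}
\end{theorem}

The second theorem goes in the opposite direction. No symmetry is assumed.

\begin{theorem}\label{t:flat}
There is $s_0\in(1/2,5/6)$ such that no minimizing cone exists when
\begin{itemize}
\item[(i)] $N=2$ and $1/2\le s<1$;
\item[(ii)] $N=3$ and $1/2\le s\le 9/10$;
\item[(iii)] $N=4$ and $1/2\le s\le s_0$.
\end{itemize}
\end{theorem}

Together they give our main result.

\begin{theorem}\label{t:main}
Let $u$ be a minimizer of \eqref{e:J}. Then $S_u$ is empty if $N<N^*(s)$ and discrete if $N=N^*(s)$. For $N\geq N^*(s)$ it has Hausdorff dimension at most $N-N^*(s)$, and equality holds for some minimizer. Moreover $3\le N^*(s)\le6$ for all $s\in[1/2,1)$, and
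\[
 \begin{aligned}
 N^*(s)&=3 &&\text{if } 0.99\le s<1,\\
 N^*(s)&=4 &&\text{if } 5/6\le s\le 9/10,\\
 N^*(s)&\in\{5,6\} &&\text{if } 1/2\le s\le s_0 .
 \end{aligned}
\]
\end{theorem}

In particular, for the boundary reaction $s=1/2$, free boundaries of minimizers have no singular points up to dimension four and can have them in dimension six. Outside the first two ranges we do not determine $N^*(s)$ exactly, and we do not treat $s<1/2$.

By Lemma \ref{l:dual}, the positivity set of a global minimizer minimizes a nonlocal perimeter with kernel $|x|^{2s-N}$. Formally this is a fractional perimeter of negative order, and the closest earlier work concerns positive orders. There, minimizing cones are flat in the plane \cite{SV}. Stable cones are flat in $\R^3$ for orders near $0$ \cite{Ts} and near $1$ \cite{CCS}, and in dimensions $3$ to $7$ for orders near $1$ \cite{DSTV}. Stability of Lawson cones is studied in \cite{DPW,GQWZ}. The Simons cone in $\R^8$ is minimizing \cite{NP,PW}, as in the classical case \cite{BDG}, and so is a Lawson cone in $\R^7$ for small orders \cite{Pal}.

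We borrow three ideas from this literature. They are the radial Hardy test function of \cite{DPW,CCS}, the nonlocal calibration of Cabr\'e \cite{Ca} and Pagliari \cite{Pag}, and the expansion of the kernel in powers of $x\cdot y$, which is applied to the linearized equation in \cite{PW,GQWZ}. To prove Theorem \ref{t:exist} we apply this expansion to the nonlinear problem. We control its first two terms by a Hardy inequality and calibrate all the others. For the Simons cones, the level sets of $|x'|^2-|x''|^2$ calibrate each of those terms separately, with an explicit gain. To prove Theorem \ref{t:flat} we contradict the second variation inequality by means of divergence free vector fields on the sphere.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{s:pre} recalls known facts and restates minimality in terms of the sign of $u$.
\item Section \ref{s:free} treats regular points and dimension reduction.
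\item Section \ref{s:second} derives an inequality on the link of a minimizing cone.
\item Section \ref{s:singular} proves Theorem \ref{t:flat}.
\item Section \ref{s:symmetric} proves Theorems \ref{t:exist} and \ref{t:main}. It closes with open questions and four elementary lemmas used earlier.
\end{itemize}

\subsection{Notation}
We identify $\R^N$ with the thin space $\{x_n=0\}$. Its points are written $x,y$, and points of $\R^n$ are written $X$.
\begin{itemize}
\item $B_r^+$ and $B_r'$ are the half ball and the thin ball of radius $r$.
\item $\lambda=N/2-s$ and $\kappa=N-1-\lambda$.
\item $\sigma=\sign u$ on the thin space, and $\langle f,g\rangle=\int_{\R^N}fg$.
\item $\Gamma(\cdot)$ and $\Be(\cdot,\cdot)$ are the Gamma and Beta functions.
\item $\osc F=F(1)-F(-1)$ for an increasing function $F$ on $[-1,1]$.
\end{itemize}
A minimizer is a function of finite energy with $J(u)\le J(u+\varphi)$ for all $\varphi$ of finite energy and compact support in $\Omega^+\cup\Omega'$. Numbered references to \cite{ASV} follow the arXiv version.

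\section{Preliminaries}\label{s:pre}

Let $K(X)=c_0|X|^{-2\lambda}$. The constant $c_0>0$ is chosen so that, for bounded $f$ with compact support in $\R^N$,
\[
 \int_{\R^n_+}x_n^a\,\nabla(K*f)\cdot\nabla\varphi=\langle f,\varphi\rangle
\]
for all test functions $\varphi$; see \cite{CS}.

If $u$ is a minimizer, the one-sided first variation gives
\[
 \int_{\Omega^+}x_n^a\,\nabla u\cdot\nabla\varphi\ \ge\ \int_{\Omega'}\sigma\varphi+\int_{\Gamma_u}|\varphi| .
\]
Applying this to $\pm\varphi$, we find that $\H^N(\Gamma_u)=0$ and
\begin{equation}\label{e:EL}
 \int_{\Omega^+}x_n^a\,\nabla u\cdot\nabla\varphi=\int_{\Omega'}\sigma\varphi .
\end{equation}
Hence, if $B_R\Subset\Omega$,
\begin{equation}\label{e:rep}
 u=K*(\sigma\chi_{B_R'})+h_R\quad\text{in }B_R^+,
\end{equation}
where the even extension of $h_R$ solves $\dv(|x_n|^a\nabla h_R)=0$. Such functions are smooth, with interior estimates \cite{STV}.

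We use the following facts from \cite{ASV}.

\begin{proposition}[{\cite[Proposition 2.16, Corollary 2.13, Lemmas 4.3 and 4.4]{ASV}}]\label{p:known}
\leavevmode
\begin{itemize}
\item[(a)] A bounded sequence of minimizers has a subsequence that converges locally uniformly to a minimizer.
\item[(b)] If $x_0\in S_u$, every limit of $r^{-2s}u(x_0+rX)$ as $r\to0$ is a minimizing cone.
\item[(c)] If $u$ is itself a minimizing cone and $x_0\ne0$, such a limit is constant in the direction $x_0$.
\item[(d)] A function that is constant in a tangential direction is a global minimizer if and only if its cross section is one.
\end{itemize}
\end{proposition}

The next lemma removes the extension variable from the problem.

\begin{lemma}\label{l:dual}
Let $u$ solve \eqref{e:EL} in $\R^n_+$, with $|\sigma|=1$ almost everywhere. Then $u$ is a global minimizer if and only if
\begin{equation}\label{e:dual}
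 \langle f,K*f\rangle+2\langle f,u\rangle\le0
\end{equation}
whenever $f$ has compact support and $|\sigma+f|=1$. This holds provided that
\begin{equation}\label{e:A}
 \int_A\int_A K(x-y)\,dx\,dy\le\int_A\sigma u
\end{equation}
for all bounded measurable sets $A$ contained in $\{\sigma=1\}$ or in $\{\sigma=-1\}$.
\end{lemma}

\begin{proof}
Let $\varphi$ have compact support. Then $|u+\varphi|\ge(\sigma+f)(u+\varphi)$, with equality for a suitable $f$. By \eqref{e:EL},
\[
 J(u+\varphi)-J(u)=\min_f\Big\{\int x_n^a|\nabla\varphi|^2-2\langle f,\varphi\rangle-2\langle f,u\rangle\Big\}.
\]
For fixed $f$, the infimum over $\varphi$ of the first two terms is $-\langle f,K*f\rangle$. It is approached by cutting off $K*f$, which has finite energy since $N>2s$. This proves the equivalence.

Every admissible $f$ has the form $2\chi_{A_-}-2\chi_{A_+}$ with $A_\pm\subset\{\sigma=\pm1\}$. The cross term in $\langle f,K*f\rangle$ is nonpositive, so \eqref{e:A} implies \eqref{e:dual}.
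\end{proof}

\section{The Free Boundary}\label{s:free}

When $s=1/2$ the gradient is infinite at regular points. We handle this by following the linear part of $u$ through the scales, as \cite{ASW} do with the quadratic part when $s=1$.

\begin{lemma}\label{l:regular}
Let $u$ be a minimizer in $B_2^+$ and let $x_0\in\Gamma_u\cap B_{1/2}'$.
\begin{itemize}
\item[(i)] If $x_0\in S_u$, then $|u|\le Cr^{2s}$ in $B_r^+(x_0)$ for $r\le1/8$, where $C$ depends only on $N$, $s$ and $\sup_{B_1^+}|u|$.
\item[(ii)] If $x_0\notin S_u$, then near $x_0$ the set $\Gamma_u$ is a $C^1$ hypersurface across which $u$ changes sign. Its normal has modulus of continuity $C/|\log r|$.
\end{itemize}
\end{lemma}

\begin{proof}
Use \eqref{e:rep} with $R=1$. For $x\in\Gamma_u\cap B'_{1/2}$ and $r\le1/8$ put
\[
 p_r(x)=\int_{B_1'\setminus B_r'(x)}\nabla K(x-y)\sigma(y)\,dy+\nabla h_1(x)\in\R^N .
\]
The part of $\sigma$ in $B_{2r}'(x)$ contributes $O(r^{2s})$ to $u$. The remainder of $u$ is even in $x_n$ and has Hessian $O(r^{2s-2})$ in $B_r(x)$. Therefore
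\begin{equation}\label{e:lin}
 |u(X)-p_r(x)\cdot(X-x)|\le C_0r^{2s},\qquad |p_r(x)-p_r(x')|\le C_0r^{2s-1}
\end{equation}
for $X\in B_r^+(x)$ and $x'\in\Gamma_u\cap B'_{1/2}\cap \overline{B_r'(x)}$.

If $s>1/2$, then $u\in C^{1,2s-1}$ on the thin space and $|p_r(x)-\nabla u(x)|\le Cr^{2s-1}$. Both claims follow from \eqref{e:lin} and the implicit function theorem.

Let $s=1/2$ and $e_r=p_r/|p_r|$. By \eqref{e:lin}, $\sigma(x+r\omega)=\sign(e_r\cdot\omega)$ unless $|e_r\cdot\omega|\le C_0/|p_r|$. Hence, for almost every $r$,
\[
 -r\,\partial_rp_r=c\int_{\Sp^{N-1}}\omega\,\sigma(x+r\omega)\,d\omega=c'e_r+O(1/|p_r|),\qquad c'>0 .
\]
So there is $M$ such that $|p_{r_0}(x)|\ge M$ implies, for $r<r_0$,
\[
 |p_r|\ge M+\tfrac{c'}2\log(r_0/r),\qquad |r\,\partial_re_r|\le C|p_r|^{-2}.
\]
At a singular point we must then have $|p_r|<M$ for all $r$, which gives (i).

At any other point, $|p_{r_0}(x_0)|\ge M+C_0$ for some $r_0$. Thus for all $x\in\Gamma_u$ near $x_0$ the vectors $e_r(x)$ converge to some $\nu(x)$, and $|e_r(x)-\nu(x)|\le C/|\log r|$. By \eqref{e:lin}, $\nu$ has the stated modulus, and
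\[
 \pm u(y)>0\quad\text{whenever}\quad\pm\nu(x)\cdot(y-x)>\frac{C|y-x|}{|\log|y-x||}
\]
and $y$ is near $x$. This proves (ii).
\end{proof}

Call a minimizing cone \emph{regular} if $\Sigma=\Gamma_u\cap\Sp^{N-1}$ is a nonempty compact $C^1$ hypersurface of the sphere, $u$ changes sign across it, and its normal has modulus $C/|\log r|$. For $N=2$ the set $\Sigma$ is finite.

\begin{proposition}\label{p:reduce}
If $N^*(s)<\infty$, there is a regular minimizing cone in dimension $N^*(s)$, and the assertions of Theorem \ref{t:main} about $S_u$ hold.
\end{proposition}

\begin{proof}
For a minimizing cone, $\sigma$ cannot be almost everywhere constant. Otherwise $u+\sigma x_n^{2s}/(2s)$ would extend to a smooth homogeneous function. Then $u$ would be zero or linear on the thin space, which is absurd.

Take a minimizing cone in dimension $N=N^*(s)$. If $S_u=\{0\}$, it is regular by Lemma \ref{l:regular}. If not, Proposition \ref{p:known} gives a minimizing cone that is constant in one direction. For $N\ge3$ its cross section contradicts the definition of $N^*(s)$. For $N=2$ its positivity set is a half plane, so it is regular.

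By Lemma \ref{l:regular}(i), limits of singular points of converging minimizers are singular. With Proposition \ref{p:known}, this is all that Federer's dimension reduction \cite[Chapter 11]{Gi} requires, and the bounds on $S_u$ follow. They are attained by adding variables to a cone in dimension $N^*(s)$.
\end{proof}

\section{The Second Variation}\label{s:second}

Let $P_r(t)=(1+r^2-2rt)^{-\lambda}$ and define
\begin{align*}
 k(t)&=\int_0^\infty r^{\lambda-1}P_r(t)\,dr,\\
 \ell(t)&=\int_0^\infty\big[(r^{N-2}-r^{\lambda-1})P_r(t)-r^{2s-2}\chi_{\{r>1\}}\big]\,dr-\frac1{2s-1},
\end{align*}
where the last term is omitted if $s=1/2$. The function $k$ is increasing and convex, and $k(-1)=\Be(\lambda,\lambda)$. The substitution $r\mapsto1/r$ on $(1,\infty)$ gives
\begin{equation}\label{e:fold}
 \ell(t)-\ell(t')=\int_0^1(r^{\kappa}+r^{-\kappa}-2)\,r^{\lambda-1}\big(P_r(t)-P_r(t')\big)\,dr ,
\end{equation}
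so $\ell$ is increasing too. For $s>1/2$ we also have
\begin{equation}\label{e:sum}
 k(t)+\ell(t)=\int_0^\infty\big(r^{N-2}P_r(t)-r^{2s-2}\big)\,dr .
\end{equation}

For a regular minimizing cone, let $\nu$ be the unit normal of $\Gamma_u$ pointing into $\{u>0\}$. We write
\[
 t=x\cdot y\quad(x,y\in\Sigma),\qquad c=\nu(x)\cdot\nu(y),\qquad L=\H^{N-2}(\Sigma),\qquad\bar\nu=\int_\Sigma\nu .
\]
An unlabelled double integral is over $\Sigma\times\Sigma$. Thus $\iint1=L^2$ and $\iint c=|\bar\nu|^2$. Expanding the inner products shows that
\begin{equation}\label{e:posdef}
 \iint t\ge0,\qquad\iint t^jc\ge0\quad(j\ge0).
\end{equation}

\begin{proposition}\label{p:link}
Every regular minimizing cone satisfies
\begin{equation}\label{e:link}
 \iint k(t)(1-c)\le\iint\ell(t)\,c .
\end{equation}
If $s=1/2$, then in addition $\bar\nu=0$.
\end{proposition}

For $N=2$ the left integrand is understood to be zero on the diagonal.

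\begin{proof}
Let $\rho$ be twice the surface measure on $\Gamma_u$, so that $D\sigma=\nu\rho$. Let $\Gamma_R=\Gamma_u\cap B_R'$. Differentiating \eqref{e:rep} along the thin space gives, off $\Gamma_u$,
\begin{equation}\label{e:grad}
 \nabla u(x)=\int_{\Gamma_R}K(x-y)\nu(y)\,d\rho(y)+b_R(x).
\end{equation}
Here $b_R$ consists of $\nabla h_R$ and an integral over $\partial B_R'$, and it is smooth in $B_R'$. By homogeneity,
\[
 b_R(x)=R^{2s-1}b_1(x/R)=b_R(0)+O(R^{2s-2})
\]
for bounded $x$. If $s>1/2$, both sides of \eqref{e:grad} are continuous and $\nabla u(0)=0$. Hence
\begin{equation}\label{e:b}
 b_R(0)=-\int_{\Gamma_R}K(y)\nu(y)\,d\rho(y).
\end{equation}
If $s=1/2$, then $b_1(0)=b_2(0)$. By \eqref{e:grad}, $b_1(0)-b_2(0)$ is a positive multiple of $\bar\nu$, so $\bar\nu=0$.

\emph{Step 1.} Let $Z$ be a smooth vector field with compact support in $B_R'\setminus\{0\}$. Let $\Phi_\tau$ be its flow and $\sigma_\tau=(\sigma\chi_{B_R'})\circ\Phi_{-\tau}$. By \eqref{e:dual}, the function
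\[
 \mathcal F(\tau)=\langle\sigma_\tau,K*\sigma_\tau\rangle+2\langle h_R,\sigma_\tau\rangle
\]
has a maximum at $\tau=0$. Define $\mathcal F_\epsilon$ in the same way with $K_\epsilon=c_0(|x|^2+\epsilon^2)^{-\lambda}$. After the change of variables $\Phi_\tau$, the first two $\tau$-derivatives of the kernel are bounded by $CK(x-y)$. Hence $\mathcal F$ is $C^2$ and $\mathcal F_\epsilon''(0)\to\mathcal F''(0)\le0$.

With $\phi=Z\cdot\nu$ and $u_\epsilon=K_\epsilon*\sigma_0+h_R$, direct differentiation gives
\[
 \tfrac12\mathcal F_\epsilon''(0)=\int_{\Gamma_R}\int_{\Gamma_R}K_\epsilon(x-y)\phi(x)\phi(y)\,d\rho\,d\rho-\int_{\Gamma_R}\dv(u_\epsilon Z)\,\phi\,d\rho .
\]
We insert the analogue of \eqref{e:grad} for $u_\epsilon$ and use that $u_\epsilon\to0$ uniformly on $\Gamma_R$. In the limit,
\begin{equation}\label{e:var}
 \int_{\Gamma_R}\int_{\Gamma_R}K(x-y)\,\phi(x)\,\big(Z(x)-Z(y)\big)\cdot\nu(y)\,d\rho\,d\rho+\int_{\Gamma_R}\phi\,Z\cdot b_R\,d\rho\ge0 .
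\end{equation}

\emph{Step 2.} Fix a radial $\eta\in C_c^\infty(\R^N\setminus\{0\})$. Choose smooth fields $Z_i$, supported where $\eta$ is, that converge uniformly to $\eta\nu$ on $\Gamma_u$ and share the modulus $C/|\log r|$. Symmetrized in $x$ and $y$, the first integrand in \eqref{e:var} is
\[
 \tfrac12K(x-y)\big(Z(x)-Z(y)\big)\cdot\big(\phi(x)\nu(y)-\phi(y)\nu(x)\big).
\]
Near the diagonal it is bounded by $CK(x-y)|\log|x-y||^{-2}$. This is integrable on an $(N-1)$-dimensional surface because $s\ge1/2$. So we may pass to the limit and obtain
\[
 \int_{\Gamma_R}\int_{\Gamma_R}K(x-y)\,\eta(x)\big(\eta(x)c-\eta(y)\big)\,d\rho\,d\rho+\int_{\Gamma_R}\eta^2\,\nu\cdot b_R\,d\rho\ge0 .
\]

\emph{Step 3.} Take $\eta(x)=|x|^{-\kappa}\xi(\log|x|)$, write $|y|=r|x|$, and let $R\to\infty$. For $s>1/2$ we use \eqref{e:b}. For $s=1/2$ the term with $b_R(0)$ vanishes, and we may subtract $c\,r^{-1}\chi_{\{r>1\}}$ from the integrand because $\iint c=0$. In both cases we arrive at
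\[
 \begin{aligned}
 0\le{}&\Big(\int_\R\xi^2\Big)\iint\big[\ell(t)c-k(t)(1-c)\big]\\
 &+\frac12\iint\int_0^\infty r^{\lambda-1}P_r(t)\int_\R\big(\xi(\tau)-\xi(\tau+\log r)\big)^2\,d\tau\,dr .
 \end{aligned}
\]
Replace $\xi(\tau)$ by $\xi(\tau/T)$. The first term is then proportional to $T$. The second is $O(1/T)$, since $\iint\int_0^\infty r^{\lambda-1}P_r\log^2r\,dr<\infty$. Letting $T\to\infty$ gives \eqref{e:link}.
\end{proof}

\section{Singular points}\label{s:singular}

By Proposition \ref{p:reduce}, Theorem \ref{t:flat} follows once we show that \eqref{e:link} fails for every regular cone, successively for $N=2,3,4$. When $N\ge3$ we use that $\Sigma$ is a boundary in the sphere. Write $t=\cos\theta$.

\begin{lemma}\label{l:flux}
Let $N\ge3$. Let $F$ and $G$ be piecewise continuous functions of $\theta\in(0,\pi)$, with $G$ bounded and $|F|\le C(1+|\log\theta|)$. Assume that $\int_0^\pi(F-G)\sin^{N-3}\theta\,d\theta=0$, and put
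\[
 \widetilde G(\theta)=F(\theta)\cos\theta-\frac{N-2}{\sin^{N-2}\theta}\int_0^\theta(F-G)\sin^{N-3}\vartheta\,d\vartheta .
\]
Then
\[
 \iint F\,c\le\iint\max\big(|G|,|\widetilde G|\big).
\]
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$ and $e=\nu(x)$. Write $y=x\cos\theta+\omega\sin\theta$ with $\omega\perp x$, and let $e_\omega=e-(e\cdot\omega)\omega$. The projection of $e$ to the tangent space at $y$ is
\[
 e^T=\cos\theta\,(e\cdot\omega)\,\partial_\theta+e_\omega .
\]
On the sphere, the field $W=p(\theta)(e\cdot\omega)\partial_\theta+q(\theta)e_\omega$ has divergence
\[
 (e\cdot\omega)\Big[\frac{(p\sin^{N-2}\theta)'}{\sin^{N-2}\theta}-\frac{(N-2)q}{\sin\theta}\Big].
\]
This vanishes for $q=F-G$ and $p=F\cos\theta-\widetilde G$. If $q\in C_c^\infty(0,\pi)$, then $W$ is smooth, and $\int_\Sigma W\cdot\nu=0$ by the divergence theorem. The general case follows by approximating $q$ pointwise and using dominated convergence. Finally,
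\[
 Fe^T-W=\widetilde G\,(e\cdot\omega)\,\partial_\theta+G\,e_\omega
\]
has length at most $\max(|G|,|\widetilde G|)$. We take its flux through $\Sigma$ and integrate in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}(i)]
Here $\lambda=1-s\le1/2$ and $\kappa=s$. For $0<r<1$,
\[
 \begin{gathered}
 (r^\kappa+r^{-\kappa}-2)r^{\lambda-1}=r^{-2s}(1-r^s)^2\le r^{-2s}(1-r)^2,\\
 P_r(1)-P_r(-1)\le(1-r)^{-2\lambda}\Big(1-\frac{1-r}{1+r}\Big)\le\frac{2r}{(1-r)^2}.
 \end{gathered}
\]
By \eqref{e:fold}, $\osc\ell\le1/\lambda$. On the other hand,
\[
 k(-1)=2\int_0^1r^{\lambda-1}(1+r)^{-2\lambda}\,dr>1/\lambda .
\]
Now \eqref{e:link} gives $k(-1)(L^2-|\bar\nu|^2)\le\ell(-1)|\bar\nu|^2+L^2\osc\ell$. Therefore
\[
 0<\big(k(-1)+\ell(-1)\big)|\bar\nu|^2 .
\]
For $s=1/2$ this contradicts $\bar\nu=0$. For $s>1/2$ the integrand in \eqref{e:sum} is negative at $t=-1$, and we again have a contradiction.
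\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}(ii)]
Now $\lambda=3/2-s\in(1/2,1]$. For a continuous function $F$ on $[-1,1]$, set $\bar F=\frac1\pi\int_0^\pi F(\cos\theta)\,d\theta$ and
\[
 \Pi_F(\theta)=\int_0^\theta\big(F(\cos\vartheta)-\bar F\big)\,d\vartheta-\sin\theta\cos\theta\,\big(F(\cos\theta)-\bar F\big).
\]
Consider the condition
\begin{equation}\label{e:Pi}
 0\le\Pi_F(\theta)\le\tfrac12\osc F\,\sin\theta .
\end{equation}
It is preserved by positive superpositions and by adding constants. It holds for $F=t$, since then $\Pi_F=\sin^3\theta$. It holds for $F=(z-t)^{-1}$ with $z>1$ by Lemma \ref{l:poisson}. For $\lambda<1$,
\[
 (z-t)^{-\lambda}=\frac{\sin\pi\lambda}{\pi}\int_0^\infty\frac{b^{-\lambda}\,db}{z+b-t}.
\]
So \eqref{e:Pi} holds for each $P_r$ with $r<1$, and then for $\ell$ by \eqref{e:fold}.

If $F$ satisfies \eqref{e:Pi}, apply Lemma \ref{l:flux} to $F-\bar F$ with $G=\gamma t$ and $\gamma=\frac14\osc F$. Then $\widetilde G=\gamma-\Pi_F/\sin\theta\in[-\gamma,\gamma]$, and hence
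\begin{equation}\label{e:quarter}
 \iint Fc\le\tfrac14L^2\osc F+\bar F\,|\bar\nu|^2 .
\end{equation}

We next compute $\osc\ell$. For $0<m<2\lambda<1$,
\[
 \begin{aligned}
 I(m)&:=\int_0^1(r^{m-1}+r^{2\lambda-m-1})\big[(1-r)^{-2\lambda}-(1+r)^{-2\lambda}\big]\,dr\\
 &=\Be(m,1-2\lambda)+\Be(2\lambda-m,1-2\lambda)-\Be(m,2\lambda-m).
 \end{aligned}
\]
Written as a single integral, $I(m)-I(\lambda)$ converges and is analytic for $0<\lambda<3/2$ and $|m-\lambda|<\lambda+1$. At $m=2$ it equals $\osc\ell$, by \eqref{e:fold}. The Beta expression for $I(2)$ vanishes: its first and third terms cancel, and the second contains the factor $1/\Gamma(-1)$. The reflection formula gives $I(\lambda)=\Be(\lambda,\lambda)(1/\cos\pi\lambda-1)$. Thus
\begin{equation}\label{e:osc}
 \osc\ell=\alpha\Big(1+\frac1{\sin\pi s}\Big),\qquad\alpha=\Be(\lambda,\lambda).
\end{equation}

Let $v=(1+t)/2$. Since $k$ is convex, $k\ge\alpha+\alpha'v$, where
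\[
 \alpha'=2k'(-1)=\frac{\lambda^2}{\lambda+1/2}\,\alpha>\frac\alpha4 .
\]
Use \eqref{e:posdef}, then \eqref{e:link}, then \eqref{e:quarter} with $F=\ell+\alpha+\alpha'v$. This gives
\[
 \Big(\alpha+\frac{\alpha'}2\Big)L^2\le\iint(\alpha+\alpha'v)\le\iint Fc\le\frac{\osc\ell+\alpha'}4L^2+\bar F\,|\bar\nu|^2 .
\]
The last term is not positive. For $s=1/2$ this is because $\bar\nu=0$. For $s>1/2$, formula \eqref{e:sum} gives, with $e_1$ a unit vector,
\[
 \bar F\le\bar\ell+\bar k=\frac1{2\pi}\int_{\R^2}\big(|y-e_1|^{-2\lambda}-|y|^{-2\lambda}\big)\,dy=0,
\]
since the integral converges absolutely and changes sign under $y\mapsto e_1-y$.

Hence $\osc\ell\ge4\alpha+\alpha'$, and \eqref{e:osc} yields $1/\sin\pi s>13/4$. But for $1/2\le s\le9/10$ we have $1/\sin\pi s\le1+\sqrt5<13/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}(iii)]
Let $w=1-t$ and $\uk=\min(1/w,10)$. Lemmas \ref{l:flux} and \ref{l:log} give
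\begin{equation}\label{e:log}
 -\frac32\iint c\log w\le\iint\uk\,(1-c)+1.08\,|\bar\nu|^2 .
\end{equation}
At $s=1/2$, the bounds of Lemma \ref{l:coeff} read $k\ge\pi/(4w)$ and $j\ell_j\le9/8$, where $\ell_j$ is the $j$-th Taylor coefficient of $\ell$. They depend continuously on $s$, and $k$ is increasing. So for $s$ close to $1/2$,
\[
 k\ge0.78\,\uk,\qquad0\le\ell_j\le0.77\cdot\frac3{2j}\quad(j\ge1).
\]
By \eqref{e:posdef} we may compare power series term by term. Then \eqref{e:link} and \eqref{e:log} give
\[
 \begin{aligned}
 0.78\iint\uk\,(1-c)&\le\ell(0)|\bar\nu|^2-0.77\cdot\frac32\iint c\log w\\
 &\le0.77\iint\uk\,(1-c)+\big(\ell(0)+0.84\big)|\bar\nu|^2 .
 \end{aligned}
\]
Since $\uk\ge1/2$, it follows that $0.005\,L^2\le(\ell(0)+1)|\bar\nu|^2$. For $s=1/2$ this contradicts $\bar\nu=0$. It is also impossible for $s>1/2$ close to $1/2$, because $\ell(0)\to-\infty$ as $s\downarrow1/2$.
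\end{proof}

\section{Minimizing symmetric solutions}\label{s:symmetric}

Let $E\subset\R^N$ be an open cone with $\H^N(\partial E)=0$. Assume that $E$ is invariant under a compact group $\mathcal G\subset O(N)$ containing $-\mathrm{Id}$. Put $\sigma=2\chi_E-1$ and
\begin{equation}\label{e:cand}
 u(X)=\int_{\R^N}\Big[\frac{K(X-y)+K(X+y)}2-K(y)\Big]\sigma(y)\,dy .
\end{equation}
The integral converges and is homogeneous of degree $2s$, and $u$ solves \eqref{e:EL} with this $\sigma$. We do not yet know that $\sigma$ is the sign of $u$.

\begin{lemma}\label{l:sym}
Suppose \eqref{e:A} holds for all bounded $\mathcal G$-invariant sets $A$ contained in $E$ or in $E^c$. Then $u$ is a minimizing cone and $\Gamma_u=\partial E$.
\end{lemma}

\begin{proof}
For a general $A$, let $f$ be the average of $\chi_A$ over $\mathcal G$. Then
\[
 \begin{aligned}
 \int_A\int_AK&\le\int\!\!\int K(x-y)\min(f(x),f(y))\,dx\,dy\\
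 &=\int_0^1\Big(\int_{\{f>\tau\}}\int_{\{f>\tau\}}K\Big)d\tau\le\int f\sigma u=\int_A\sigma u .
 \end{aligned}
\]
So \eqref{e:A} holds without the symmetry assumption.

Now take $A=B_r'(x)$ with $x\notin\partial E$. The restriction of $u$ to the thin space is smooth near $x$, so $cr^{2s}\le\sigma(x)u(x)+O(r^2)$. Hence $\sigma(x)u(x)>0$. The conclusion follows from Lemma \ref{l:dual}.
\end{proof}

Inequality \eqref{e:A} is unchanged if $K$ and $u$ are multiplied by the same positive constant. From now on we take $c_0=\pi^{-N/2}\Gamma(\lambda)$. The binomial series gives $\frac12[K(x-y)+K(x+y)]=\sum_{j\ge0}K_j(x,y)$, where
\[
 K_j(x,y)=\pi^{-N/2}\,\frac{\Gamma(\lambda+2j)}{(2j)!}\,\frac{(2x\cdot y)^{2j}}{(|x|^2+|y|^2)^{\lambda+2j}}\ge0 .
\]
Write the last denominator through $\Gamma(q)b^{-q}=\int_0^\infty\tau^{q-1}e^{-b\tau}d\tau$, and substitute $y=Y/\sqrt\tau$. For $|x|=1$ and $j\ge1$ we find that
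\begin{equation}\label{e:law}
 K_j(x,y)\,dy=M_j\times\big(\text{the law of }Y/\sqrt T\big),\qquad M_j=\frac{\Gamma(j-s)}{j!}.
\end{equation}
Here $Y\in\R^N$ and $T>0$ are independent, with densities proportional to $(x\cdot Y)^{2j}e^{-|Y|^2}$ and $T^{j-s-1}e^{-T}$.

Let $\mu$ be the normalized measure on $\Sp^{N-1}$ and $\bar\sigma=\int\sigma\,d\mu$. On the thin space $u=\sum_{j\ge0}u_j$, where
\[
 \begin{gathered}
 u_0(x)=\int\big(K_0(x,y)-K(y)\big)\sigma(y)\,dy=\Gamma(-s)\,\bar\sigma\,|x|^{2s},\\
 u_j(x)=\int K_j(x,y)\sigma(y)\,dy\quad(j\ge1).
 \end{gathered}
\]
The next proposition reduces minimality to an inequality on the sphere.

\begin{proposition}\label{p:criterion}
Let $E=\{\psi>0\}$, where $\psi$ is homogeneous and its level sets have measure zero. Put
\[
 H_j(x)=\int K_j(x,y)\sign\big(\psi(y)-\psi(x)\big)\,dy,\qquad\Lambda=u_0+u_1+\sum_{j\ge2}H_j .
\]
Suppose that every $\mathcal G$-invariant set $\mathcal A\subset\Sp^{N-1}$ contained in $E$ or in $E^c$ satisfies
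\begin{equation}\label{e:crit}
 \int_{\mathcal A}\int_{\mathcal A}\Big[\Gamma\big(\tfrac\lambda2\big)^2+2\,\Gamma\big(1+\tfrac\lambda2\big)^2(\omega\cdot\omega')^2\Big]d\mu\,d\mu\le\Gamma\big(\tfrac N2\big)\int_{\mathcal A}\sigma\Lambda\,d\mu .
\end{equation}
Then $u$ is a minimizing cone and $\Gamma_u=\partial E$.
\end{proposition}

\begin{proof}
Let $A\subset E$ be bounded and invariant. Since $A=-A$, we have $\int_A\int_AK=\sum_j\int_A\int_AK_j$. For $j\ge2$, the symmetry of $K_j$ gives
\[
 \int_A\int_AK_j\le2\int_A\int_{\{0<\psi(y)<\psi(x)\}}K_j(x,y)\,dy\,dx=\int_A(u_j-H_j).
\]
For $A\subset E^c$ the same holds with $H_j-u_j$ on the right. So \eqref{e:A} follows if we show that $\int_A\int_A(K_0+K_1)\le\int_A\sigma\Lambda$.

Let $A_r=\{\omega:r\omega\in A\}$. Set $m_0(r)=\mu(A_r)$ and $m_1(r)=\int_{A_r}\omega\otimes\omega\,d\mu$. For $j=0,1$, the integral $\int_A\int_AK_j$ equals
\[
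 \frac{|\Sp^{N-1}|^2}{\pi^{N/2}}\,2^j\,\Gamma(\lambda+2j)\int_0^\infty\!\!\int_0^\infty\frac{(rr')^{N/2+s}\,m_j(r)\cdot m_j(r')}{(r/r'+r'/r)^{\lambda+2j}}\,\frac{dr}r\frac{dr'}{r'} .
\]
We apply Young's convolution inequality on the multiplicative group, using $\int_0^\infty(r+1/r)^{-q}\,dr/r=\Gamma(q/2)^2/(2\Gamma(q))$. This bounds the expression by
\[
 \frac{2^j\,\Gamma(j+\lambda/2)^2}{\Gamma(N/2)}\,|\Sp^{N-1}|\int_0^\infty|m_j(r)|^2r^{N+2s-1}\,dr .
\]
The function $\Lambda$ is homogeneous of degree $2s$. So the desired inequality follows from \eqref{e:crit} applied to each $A_r$, and Lemma \ref{l:sym} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}(i) and (ii)]
Let $N=2m$ with $m\in\{2,3\}$, and $\mathcal G=O(m)\times O(m)$. Take
\[
 \psi(x)=|x'|^2-|x''|^2=x\cdot Qx,\qquad Q^2=\mathrm{Id}.
\]
Then $\bar\sigma=0$, so $u_0=0$. Exchanging the two factors shows that it suffices to consider $\mathcal A\subset E$.

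Fix $|x|=1$ with $\zeta=\psi(x)\in(0,1]$, and let $Y,T$ be as in \eqref{e:law}. Since $(\mathrm{Id}-i\xi Q)^{-1}=(\mathrm{Id}+i\xi Q)/(1+\xi^2)$, a Gaussian integral gives
\[
 \mathbb E\,e^{i\xi\psi(Y)}=\frac{(1+i\zeta\xi)^j}{(1+\xi^2)^{j+m/2}},\qquad\mathbb E\,e^{-i\xi\zeta T}=(1+i\zeta\xi)^{s-j}.
\]
The condition $\psi(Y/\sqrt T)>\zeta$ is the same as $\psi(Y)-\zeta T>0$. By Fourier inversion,
\begin{equation}\label{e:fourier}
 H_j(x)=M_j\,\frac2\pi\int_0^\infty\frac{\operatorname{Im}(1+i\zeta\xi)^s}{\xi\,(1+\xi^2)^{j+m/2}}\,d\xi .
\end{equation}
Since $\sin s\vartheta\ge s\sin\vartheta$ on $[0,\pi/2]$, the numerator is at least $s\zeta\xi(1+\xi^2)^{(s-1)/2}$. Put
\begin{equation}\label{e:I}
 \mathcal I(q)=\frac2\pi\int_0^\infty\frac{d\xi}{(1+\xi^2)^q}=\frac{\Gamma(q-1/2)}{\sqrt\pi\,\Gamma(q)}\ge\frac1{\sqrt{\pi(q-1/2)}} .
\end{equation}
We have shown that
\[
 H_j(x)\ge sM_j\,\mathcal I\Big(j+\frac{m+1-s}2\Big)\,\zeta .
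\]
The same inversion formula applied to $\psi(Y)$ gives $u_1(x)=\Gamma(1-s)\beta\zeta/m$, where $\beta=m\,\mathcal I(1+m/2)$. Thus $\beta=1$ for $m=2$ and $\beta=4/\pi$ for $m=3$.

Under $\mu$, the variable $\zeta$ has density $\frac\beta2(1-\zeta^2)^{m/2-1}\le\frac\beta2$ on $[-1,1]$. So $f=\mu(\mathcal A)$ and $g=\int_{\mathcal A}\zeta\,d\mu$ satisfy
\[
 f^2\le\beta g,\qquad g\le\frac\beta{2m}.
\]
The average of $(\omega\cdot\omega')^2$ over $\mathcal G$ is $(1+\zeta\zeta')/(2m)$. Hence
\[
 2\int_{\mathcal A}\int_{\mathcal A}(\omega\cdot\omega')^2\,d\mu\,d\mu=\frac{f^2+g^2}m\le\frac{2m+1}{2m^2}\,\beta g .
\]
Therefore \eqref{e:crit} holds as soon as
\begin{equation}\label{e:gamma}
 \begin{aligned}
 &\Gamma\big(\tfrac\lambda2\big)^2+\frac{2m+1}{2m^2}\,\Gamma\big(1+\tfrac\lambda2\big)^2\\
 &\qquad\le\frac{\Gamma(m)}m\,\Gamma(1-s)+\frac{\Gamma(m)}\beta\sum_{j\ge2}\frac{s\,\Gamma(j-s)}{j!}\,\mathcal I\Big(j+\frac{m+1-s}2\Big).
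 \end{aligned}
\end{equation}
Lemma \ref{l:gamma} verifies this in the stated ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}(iii)]
Let $N=3$, $z=|x_1|/|x|$ and $\psi=z-z_0$, with $z_0$ to be chosen. Take $\mathcal G=\{\pm\mathrm{Id}\}$. Under $\mu$, the variable $z$ is uniform on $[0,1]$. By \eqref{e:law}, for $|x|=1$ the direction of $y$ has density $(2j+1)(x\cdot\omega)^{2j}$ with respect to $\mu$. Write $H_j=M_j\,h_j(z)$. Then $|h_j|\le1$, and $h_j$ does not depend on $z_0$.

To compute $h_j$, use polar coordinates $\theta\in(0,\pi)$, $\varphi\in(-\pi/2,\pi/2)$ about $x$, with $\varphi=0$ pointing towards the nearer of $\pm e_1$. They cover the sphere modulo $\pm\mathrm{Id}$. The inequality $|\omega_1|>z$ holds exactly when $\theta<\Theta$, where
\[
 \tan\frac\Theta2=\frac{\sqrt{1-z^2}}z\cos\varphi .
\]
Consequently
\[
 h_j(z)=-\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^{2j+1}\Theta\,d\varphi,\qquad\partial_z\cos\Theta=\frac{\sin^2\Theta}{z(1-z^2)} .
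\]
For $j\ge1$ we have $(2j+1)\cos^{2j}\Theta\sin^2\Theta\le1$. So $|h_j'|\le4$ on $[0.35,0.8]$. Together with $|h_j|\le1$, this gives
\begin{equation}\label{e:lip}
 |h_j(z)-h_j(z_0)|\le10\,|z-z_0|\qquad\text{for }z\in[0,1],\ z_0\in[0.55,0.6].
\end{equation}

The addition formula for the second Legendre polynomial gives
\[
 u_1=\Gamma(1-s)\big[\bar\sigma+(3z^2-1)(z_0-z_0^3)\big].
\]
The sum $\sum_{j\ge2}M_j$ telescopes to $\Gamma(2-s)/s=-\Gamma(-s)-\Gamma(1-s)$. Hence, on the sphere,
\[
 \Lambda(z)=\Gamma(1-s)(3z^2-1)(z_0-z_0^3)+\sum_{j\ge2}M_j\big(h_j(z)-\bar\sigma\big).
\]
For $s\ge0.99$ we have $\Gamma(1-s)\ge99$ and $\sum_{j\ge2}M_j\le1.02$. At $z=z_0$, the first term of $\Lambda$ is less than $-3$ if $z_0=0.55$ and greater than $3$ if $z_0=0.6$. The second term is at most $2.04$ in absolute value. By continuity we can choose $z_0\in(0.55,0.6)$ with $\Lambda(z_0)=0$.

For this choice $3z_0^2(1-z_0^2)\ge0.63$, and \eqref{e:lip} yields
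\[
 \sigma\Lambda\ge(99\cdot0.63-10.2)\,|z-z_0|\ge50\,|z-z_0| .
\]
If $\mathcal A$ lies on one side of $\{z=z_0\}$, then $\mu(\mathcal A)^2\le2\int_{\mathcal A}|z-z_0|\,d\mu$. So the right side of \eqref{e:crit} is at least $25\,\Gamma(3/2)\,\mu(\mathcal A)^2\ge22\,\mu(\mathcal A)^2$. Since $1/4<\lambda/2\le0.255$, the left side is at most $(\Gamma(1/4)^2+2)\,\mu(\mathcal A)^2\le16\,\mu(\mathcal A)^2$. This proves \eqref{e:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:exist} gives the upper bounds for $N^*(s)$ and Theorem \ref{t:flat} gives the lower bounds. The remaining assertions are in Proposition \ref{p:reduce}.
\end{proof}

We leave the following questions open.
\begin{itemize}
\item Is $N^*(1/2)=6$? A rough evaluation of \eqref{e:link}, which is not a proof, indicates that the Lawson cones in $\R^5$ are unstable at $s=1/2$.
\item Is $N^*(s)$ monotone, and where does it jump? The same evaluation suggests that the cones in parts (ii) and (iii) of Theorem \ref{t:exist} lose stability near $s=0.80$ and $s=0.95$.
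\item What is the critical dimension for $s<1/2$?
\end{itemize}

It remains to prove the elementary lemmas used above.

\begin{lemma}\label{l:poisson}
Condition \eqref{e:Pi} holds for $F=(z-t)^{-1}$ with $z>1$.
\end{lemma}

\begin{proof}
We have $\Pi_F'=\sin^2\theta\,(2F+tF'-2\bar F)$, and $2F+tF'=(z-t)^{-1}+z(z-t)^{-2}$ is increasing in $t$. So $\Pi_F$ first increases and then decreases. It vanishes at $0$ and at $\pi$, and therefore $\Pi_F\ge0$.

For the upper bound, multiply $F$ by a constant so that $F=(1-r^2)/D$, with $D=1+r^2-2rt$ and $0<r<1$. Then $\bar F=1$ and $\osc F=4r/(1-r^2)$. Also $\int_0^\theta(F-1)=2\phi$, where $\phi\in(0,\pi/2)$ satisfies
\[
 \sin\phi=\frac{r\sin\theta}{\sqrt D}\le r,\qquad\cos\phi=\frac{1-rt}{\sqrt D}\ge\frac{1-r^2}{2\sqrt D}.
\]
Since $F-1=2r(t-r)/D$, we have $t(F-1)\ge r(F-1)$. It therefore suffices to prove
\begin{equation}\label{e:amgm}
 \frac\phi{\sqrt D\,\sin\phi}\le\frac{1+r^2}{2(1-r^2)}+\frac{1-r^2}{2D}.
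\end{equation}
The function $((\arcsin y)^2-y^2)/y^4$ is increasing, and it is less than $1$ at $y=\sin(2\pi/5)$. So if $\phi\le2\pi/5$, then $(\phi/\sin\phi)^2\le1+\sin^2\phi\le1+r^2$. In this case \eqref{e:amgm} follows from the inequality of arithmetic and geometric means.

If $\phi>2\pi/5$, the left side of \eqref{e:amgm} is at most $2\phi\cot\phi/(1-r^2)\le0.82/(1-r^2)$. The right side is at least $0.95/(1-r^2)$, because $r^2\ge\sin^2\phi>0.9$.
\end{proof}

\begin{lemma}\label{l:log}
Let $N=4$, $w=1-t$, $\uk=\min(1/w,10)$ and $F=\uk-\frac32\log w-1.08$. There is $G$ as in Lemma \ref{l:flux} such that $|G|\le\uk$ and $|\widetilde G|\le\uk$.
\end{lemma}

\begin{proof}
Take $G=\uk$ for $w\le w_0$ and $G=-\uk$ for $w>w_0$, and let $q=F-G$. The condition $\int_0^2q\,dw=0$ holds when $\log(2/w_0)=1.08-\frac32(1-\log2)$, which gives $w_0\in(1,1.1)$. In the variable $w$,
\[
 \widetilde G=(1-w)(G+q)-\frac2{w(2-w)}\int_0^wq .
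\]

For $w\le w_0$ we have $q=-\frac32\log w-1.08$ and $\int_0^wq=w(q+\frac32)$. Hence
\[
 \widetilde G=(1-w)\uk-\frac U{2-w},\qquad U=w(3-w)q+3 .
\]
It suffices to show that $0\le U\le(2-w)^2\uk$. The lower bound holds because $q\ge-1.23$ and $w(3-w)\le2.09$. From $-\log w\le1/w-1$ we get $U\le7.5-9.24w+2.58w^2$. This settles the case $w\le1/10$. For $1/10\le w\le1.1$ we use
\[
 \begin{aligned}
 &(2-w)^2-w(7.5-9.24w+2.58w^2)\\
 &\qquad=(w-0.8)^2(6.112-2.58w)+0.08832-0.0696w>0 .
 \end{aligned}
\]

For $w>w_0$ we have $q=\frac2w-\frac32\log w-1.08$, which is convex and decreasing. Let $\bar q$ be its mean over $[w,2]$. Then
\[
 w\widetilde G=w-1+w(1-w)q+2\bar q,
\]
and we must show that $|w\widetilde G|\le1$. By convexity, $2\bar q\le q(w)+q(2)$. So
\[
 w\widetilde G\le w-1+(1+w-w^2)q(w)+q(2)\le1,
\]
because $|1+w-w^2|\le1$ and $|q|\le-q(2)$ on $[1,2]$. For the lower bound put $y=w-1$. The tangent line to $q$ at $5/3$ gives $\bar q\ge-0.3765-0.81y$. The inequality $w\log w\ge y$ gives $w(1-w)q\ge y(2.58y-0.92)$. Therefore
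\[
 w\widetilde G+1\ge0.247-1.54y+2.58y^2>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:coeff}
Let $N=4$ and $w=1-t$. Then $k(t)\ge\Be(\lambda,\lambda)(2/w)^{\lambda-1/2}$. Moreover $\ell(t)=\ell(0)+\sum_{j\ge1}\ell_jt^j$ with
\[
 0\le j\,\ell_j\le\frac{(1+s)^2}{4(1-s)} .
\]
\end{lemma}

\begin{proof}
The substitution $r^{1/2}-r^{-1/2}=\sqrt{2w}\,y$ gives
\[
 k=(2w)^{1/2-\lambda}\int_\R(1+y^2)^{-\lambda}(1+wy^2/2)^{-1/2}\,dy .
\]
So $w^{\lambda-1/2}k$ is decreasing in $w$, and comparison with $w=2$ proves the first claim.

Expanding $P_r$ in powers of $t$ gives $\ell_j=b_j-a_j$, where
\[
 a_j=\frac{2^j}{j!}\,\frac{\Gamma(\frac{j+\lambda}2)^2}{2\Gamma(\lambda)},\qquad b_j=\frac{2^j}{j!}\,\frac{\Gamma(\frac{j+\lambda+\kappa}2)\Gamma(\frac{j+\lambda-\kappa}2)}{2\Gamma(\lambda)} .
\]
Here $\lambda=2-s$ and $\kappa=1+s$, and $\ell_j\ge0$ by \eqref{e:fold}. Let $\gamma=\kappa^2/2$, so that $2s\le\gamma<2$. The ratios $R_j=a_j/b_j$ tend to $1$ and satisfy $R_j=(1-2\gamma/(j+\lambda)^2)R_{j+2}$.

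Since $2\lambda\ge4-\gamma$, we have $(j+\lambda)^2\ge(j+1)(j+3-\gamma)$. This is equivalent to
\[
 \Big(1-\frac{2\gamma}{(j+\lambda)^2}\Big)\Big(1-\frac\gamma{j+3}\Big)\ge1-\frac\gamma{j+1}.
\]
Thus $R_j/(1-\gamma/(j+1))$ does not increase when $j$ is replaced by $j+2$, and so it is at least $1$. This means that $\ell_j\le\gamma b_j/(j+1)$. By the duplication formula,
\[
 \frac{j\,b_j}{j+1}=\frac{\sqrt\pi}{2\Gamma(2-s)}\,\frac{\Gamma(\frac{j+1}2-s)}{\Gamma(\frac j2)} .
\]
This is nonincreasing in $j$, and it equals $1/(2(1-s))$ at $j=1$.
\end{proof}

\begin{lemma}\label{l:gamma}
Inequality \eqref{e:gamma}, with $\lambda=m-s$, holds for $m=3$ and $1/2\le s<1$, and for $m=2$ and $5/6\le s<1$.
\end{lemma}

\begin{proof}
The left side of \eqref{e:gamma} is convex in $s$, so it lies below its chords. The function $\Gamma(1-s)$ is convex, so it lies above its tangents. We also use \eqref{e:I} and the bound $\Gamma\ge0.885$ on $(0,\infty)$.

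Let $m=3$. Since $\Gamma(5/4)=0.9064\ldots$, the left side is less than $1.321$ at $s=1/2$. It equals $25/18$ at $s=1$. So it is at most $1.321+0.14(s-\frac12)$. Since $\Gamma'(1/2)<-3$, the first term on the right is at least $1.181+2(s-\frac12)$. Using $s\ge1/2$ and $s(2-s)\ge3/4$, the terms $j=2,3$ contribute at least
\[
 \frac\pi2\cdot0.885\,\Big(\frac14\cdot0.312+\frac18\cdot0.273\Big)>0.155 .
\]
As $1.181+0.155>1.321$, the inequality holds.

Let $m=2$. Since $\Gamma(7/12)=1.5287\ldots$, the left side is less than $2.84$ at $s=5/6$. It equals $37\pi/32$ at $s=1$. So it is at most $2.84+5(s-\frac56)$. Since $\Gamma(1/6)=5.566\ldots$ and $\Gamma'(1/6)<-30$, the first term on the right is at least $2.78+15(s-\frac56)$. The term $j=2$ contributes at least $\frac5{12}\cdot0.885\cdot0.35>0.12$. As $2.78+0.12>2.84$, the inequality holds.
\end{proof}

\end{document}
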